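\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Exm}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\h}{\mathfrak{H}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title{Modular equations and Hauptmoduln in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f=q^{-1}+a_1q+a_2q^2+\cdots$ be a formal series over a field of characteristic $p>0$ which satisfies a modular equation of order $\ell$ for all but finitely many primes $\ell$. We prove that $f$ is one of $q^{-1}$, $q^{-1}\pm q$, or else the reduction of a Hauptmodul with rational coefficients for a genus zero group containing some $\Gamma_0(N)$ with $p\nmid N$. This is an analogue, in every positive characteristic, of the genus zero theorem of Cummins and Gannon. The proof rests on infinite product expansions of functions whose divisors lie at the cusps of the curves defined by the modular equations.
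\end{abstract}
\maketitle

\section{Introduction}

Let $f=q^{-1}+a_1q+a_2q^2+\cdots$ be a formal series over a field, and let $\ell$ be a prime different from the characteristic. One says that $f$ satisfies a {\em modular equation of order $\ell$} if there is a polynomial $F_\ell(X,Y)$ such that
\begin{equation}\label{ME}
F_\ell(f(q),Y)=\bigl(Y-f(q^\ell)\bigr)\prod_{\xi^\ell=1}\bigl(Y-f(\xi q^{1/\ell})\bigr).
\end{equation}
The classical example is $j-744$. The series $q^{-1}$ and $q^{-1}\pm q$, known as {\em modular fictions}, satisfy (\ref{ME}) for all odd $\ell$.

A discrete subgroup $\Gamma$ of $PSL_2(\mathbb R)$ is of {\em moonshine type} if it contains some $\Gamma_0(N)$ and its translations are exactly the integral ones. If it has genus zero, its function field has a unique generator $q^{-1}+O(q)$, the {\em Hauptmodul}. Exactly $616$ of these Hauptmoduln have rational coefficients, and their coefficients are integers \cite{Cummins}. By Borcherds' proof \cite{B92} of the conjecture of Conway and Norton \cite{C-N}, they include the McKay--Thompson series of the monster. Each of them satisfies (\ref{ME}) for all $\ell\nmid N$ (\cite{C-G}; see also \cite{Gannon} Proposition 1).

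The converse problem was studied by Mahler \cite{Mahler}, by Cohn and McKay \cite{C-M} and by Kozlov \cite{Kozlov}. Cummins and Gannon \cite{C-G} proved that a series with algebraic integer coefficients which satisfies modular equations of all orders $n\equiv1\pmod K$ is either of the form $q^{-1}+aq$ or a Hauptmodul. This explains the genus zero property in moonshine, and Carnahan \cite{Carnahan} extended it to the setting of generalized moonshine. The method is analytic: one regards $f$ as a holomorphic function on the upper half plane $\h$ and studies its symmetries there.

The equations (\ref{ME}) are polynomial conditions with integer coefficients on the $a_n$, so the same problem arises over any field. In characteristic $p$ the analytic method is not available, and an overdetermined system over $\Z$ may well have solutions modulo $p$ which do not lift. To our knowledge the solutions have not been classified for any $p$.

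In this article we show that there are no new solutions, for any $p$. If $f$ has coefficients in a field of characteristic $p$ and satisfies (\ref{ME}) for all but finitely many primes $\ell$, then {\em $f$ is a modular fiction or the reduction of one of the $616$ Hauptmoduln, which can be taken of level prime to $p$} (see Theorem \ref{main} and Corollary \ref{list}). Our hypothesis is the one satisfied by the Hauptmoduln with rational coefficients. We do not treat the weaker hypothesis that equations are given only for orders $n\equiv1\pmod K$.

The starting point is that every divisor of degree zero on a curve over $\overline{\mathbb F}_p$ has a principal multiple. In \S3 we use this to construct eigenfunctions of multiplicative Hecke operators on the curves defined by $f$. These operators appear in the theory of Borcherds products \cite{Guerzhoy}, and Kim and Shin \cite{K-S} used them to characterize eta quotients among classical modular forms. Here the curves are not known to be modular, and the eigenfunctions may involve infinitely many eta factors with $p$-adic exponents. Nevertheless they force $f$ to be algebraically dependent on $j$ (\S4), and then to be a function on a modular curve of level prime to $p$ (\S5). In \S6 we lift $f$ to characteristic zero.

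\section{Preliminaries}

\subsection{Generalized power series}
Fix a place of $\overline\Q\subset\mathbb C$ above $p$, with valuation ring $\mathcal O$ and residue field $k=\overline{\mathbb F}_p$. Let $\Omega$ be the field of series $\sum_{r\in\Q}c_rq^r$ over $k$ with well-ordered support. It is algebraically closed and carries the valuation $\ord$. Let $\Omega^+$ be the set of nonzero elements of positive order.

Each $z\in\Omega^+$ gives an embedding $g\mapsto g(z)$ of $k((q))$ into $\Omega$. If $\ord g=-1$, then $q$ is a power series in $1/g$, so $z\mapsto g(z)$ maps $\Omega^+$ bijectively onto the set of elements of negative order.

Let $e(b)\in k^\times$ be the reduction of $\exp(2\pi ib)$. The homomorphism $e:\Q\to k^\times$ has kernel $\Z[1/p]$ and maps $\Z_{(p)}$ onto $k^\times$. For rational $a>0$ and $b$, the rule $q^r\mapsto e(rb)q^{ar}$ defines an automorphism of $\Omega$, written $g(\tau)\mapsto g(a\tau+b)$.

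We will often use the following fact.
\begin{itemize}
\item[(S)] If $\pi\in k((q))$ has order $\pm1$ and $p\nmid n$, then every $y\in k((q^{1/n}))$ which is algebraic over $k(\pi)$ is separable over $k(\pi)$.
\end{itemize}
Indeed, suppose $P(\pi,y)=0$ with $P(X,Y)$ irreducible and $\partial P/\partial Y=0$. Differentiation in $q$ gives $\partial P/\partial X=0$, so $P$ is a $p$-th power, which is absurd.

We use the following notation.
\begin{itemize}
\item $\ell$: a prime different from $p$; ``almost all $\ell$'' means all but finitely many.
\item $z'\sim z$: the relation on $\Omega^+$ given by $z'=z^\ell$ or $z'^\ell=z$.
\item $\theta$: the derivation $q\,d/dq$.
\item $\sigma_1(n)$: the sum of the divisors of $n$.
\item $j,\Delta,E_w$: the reductions modulo $p$ of the modular invariant, the discriminant and the normalized Eisenstein series of weight $w$.
\item $M$: the algebraic closure of $k(j)$ in $\Omega$.
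\end{itemize}
A series $h=q^{-1}+\cdots\in k((q))$, with any constant term, is called {\em admissible} if it satisfies a modular equation for almost all $\ell$. For these $\ell$ and every $z\in\Omega^+$ we then have
\begin{equation}\label{MEz}
F_\ell(h(z),Y)=\prod_{z'\sim z}\bigl(Y-h(z')\bigr).
\end{equation}
The series $j$ is admissible.

\subsection{Modular functions modulo $p$}
Let $\G=GL_2^+(\Z_{(p)})$. Every element of $\G$ is the product of an element of $SL_2(\Z)$ and an upper triangular element of $\G$. For $N\ge3$ prime to $p$, the curve $X(N)$ has a smooth projective model over $\mathcal O$. By $q$-expansion we regard the function field $\F_N$ of its special fibre as a subfield of $k((q^{1/N}))$, and we put $\F=\bigcup\F_N$. We need the following standard facts (see \cite{Igusa}, \cite{D-R}, \cite{K-M}).
\begin{itemize}
\item[(M1)] The ring of modular functions of level prime to $p$ which are holomorphic on $\h$ and have Fourier coefficients in $\mathcal O$ is stable under $g\mapsto g\circ\gamma$ for $\gamma\in\G$. Its reduction is integral over $k[j]$ and has fraction field $\F$. The action descends to $\F$, where upper triangular matrices act by the substitutions of \S2.1.
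\item[(M2)] The extension $\F_N/k(j)$ is Galois with group $SL_2(\Z/N\Z)/\{\pm1\}$. The cusps, that is, the poles of $j$, are the places $g\mapsto\ord(g\circ\gamma)$ with $\gamma\in SL_2(\Z)$. The extension $\F/\F_N$ is unramified outside the cusps.
\item[(M3)] For $\gamma\in\G$, the Hecke correspondence $\Gamma(N)\gamma\Gamma(N)$ extends to the smooth model. Thus the endomorphism which it induces on the Jacobian of $X(N)$ reduces to the one which it induces on the Jacobian of the special fibre.
\end{itemize}
By (M1) the field $M$ is stable under the upper triangular elements of $\G$. Part (i) of the next lemma is due to Voloch \cite{Voloch}.

\begin{lem}\label{known}
{\em(i)} $q\notin M$. \quad {\em(ii)} $\sum_{p\nmid n}\sigma_1(n)q^n\in M$.
\end{lem}
\begin{proof}
(i) If $q$ and $j$ were algebraically dependent, the degree of $j(q^\ell)$ over $k(j)$ would be bounded independently of $\ell$. But $j(q^\ell)$ has $\ell+1$ conjugates under $SL_2(\Z)$.

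(ii) We use the classical congruences in \cite{SwD}. For $p=2,3$ the series equals $\Delta=1/j$. For $p\ge5$ it equals $S-S^p$, where $S=(1-E_2)/24$. Since $E_2=E_{p+1}$ and $E_{p-1}=1$, we have $E_2^{p-1}=E_{p+1}^{p-1}/E_{p-1}^{p+1}\in k(j)$.
\end{proof}

\subsection{The ring of coefficients}
The following is a form of Mahler's recursion \cite{Mahler}.

\begin{lem}\label{fg}
Let $f=q^{-1}+\sum_{n\ge1}a_nq^n$ be a series over a field of characteristic $p$ which satisfies {\em(\ref{ME})}, and let $R=\Fp[a_1,a_2,\dots]$. Then $F_\ell\in R[X,Y]$, and $R$ is finitely generated over $\Fp$.
\end{lem}
\begin{proof}
The right side of (\ref{ME}) lies in $R((q))[Y]$ and $f$ has leading coefficient $1$. This gives the first assertion. Next, $F_\ell(f(q^\ell),f(q))=0$ and
$$
\frac{\partial F_\ell}{\partial Y}(f(q^\ell),f(q))=\bigl(f(q)-f(q^{\ell^2})\bigr)\prod_{\xi\ne1}\bigl(f(q)-f(\xi q)\bigr)=-\ell q^{-s}+\cdots
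$$
with $s=\ell^2+\ell-1$. Put $f_n=q^{-1}+\sum_{i<n}a_iq^i$. For large $n$, Taylor's formula gives
$$
F_\ell(f_n(q^\ell),f_n(q))=\ell a_nq^{n-s}+O(q^{n-s+1}).
$$
So $a_n$ lies in the ring generated by $a_1,\dots,a_{n-1}$ and the coefficients of $F_\ell$.
\end{proof}

\section{Multiplicative Hecke operators}

Let $h_1,\dots,h_r$ be admissible series, with modular polynomials $F^{(i)}_\ell$, and let $d_1,\dots,d_r$ be positive integers with greatest common divisor $1$. We put
$$
g_i=h_i(q^{d_i}),\qquad A=k(g_1,\dots,g_r),
$$
and we assume in this section that $A$ has transcendence degree $1$ over $k$. The valuation $\ord$ defines a place $\infty$ of $A$. Since $A$ contains an element of order $1$, its completion at $\infty$ is $k((q))$.

By a {\em point} we mean a $k$-embedding $x:A\to\Omega$. The group $\mathrm{Aut}(\Omega/k)$ acts transitively on the points. Each $z\in\Omega^+$ gives a point $x_z:g\mapsto g(z)$, and distinct $z$ give distinct points. We call $x'$ an {\em $\ell$-neighbour} of $x$ if
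$$
F^{(i)}_\ell\bigl(x(g_i),x'(g_i)\bigr)=0\qquad(i=1,\dots,r).
$$

\begin{lem}\label{neighbour}
The following hold for almost all $\ell$.
\par\noindent{\em(i)} The $\ell$-neighbours of $x_z$ are the $\ell+1$ points $x_{z'}$ with $z'\sim z$.
\par\noindent{\em(ii)} The relation of being $\ell$-neighbours is symmetric.
\par\noindent{\em(iii)} For $g\in A$ the polynomial $\prod_{z\sim q}(Y-g(z))$ lies in $A[Y]$. A point $x$ maps it to $\prod_{x'}(Y-x'(g))$, where $x'$ runs over the $\ell$-neighbours of $x$.
\end{lem}
\begin{proof}
Assume that $\ell\nmid d_1\cdots d_r$, and let $x'$ be an $\ell$-neighbour of $x_q$. By (\ref{MEz}) we have $x'(g_i)=g_i(z_i)$ for some $z_i\sim q$. Choose a nonzero polynomial $P_i$ over $k$ with $P_i(g_1,g_i)=0$. Then $P_i(g_1(z_1),g_i(z_i))=0$.

Suppose that $z_i\ne z_1$. Apply a substitution of \S2.1 which carries $z_1$ to $q$. It carries $z_i$ to a monomial $z$ which either has order $\ell^{\pm2}$, or equals $\xi q$ with $\xi$ a primitive $\ell$-th root of unity. Now $g_i(z)=z^{-d_i}+\cdots$ is one of the finitely many roots of $P_i(g_1,Y)$, and its leading term determines $\ell$. Hence for almost all $\ell$ all the $z_i$ are equal and $x'=x_{z_1}$.

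So $x_q$ has at most $\ell+1$ neighbours, and by transitivity so has every point. The points listed in (i) are neighbours by (\ref{MEz}), and (i) follows. By (i), $x_q$ is a neighbour of each of its neighbours, and transitivity gives (ii).

The polynomial in (iii) is invariant under $\mathrm{Aut}(\Omega/A)$, and its coefficients are separable over $A$ by (S). So it lies in $A[Y]$. The last assertion again follows by transitivity.
\end{proof}

Thus for almost all $\ell$ the {\em multiplicative Hecke operator}
$$
T_\ell g=\prod_{z\sim q}g(z)=g(q^\ell)\prod_{\xi^\ell=1}g(\xi q^{1/\ell})
$$
maps $A^\times$ to itself.

Let $P$ be a place of $A/k$, with normalized valuation $v_P$. If $\ord\circ\,x=c\,v_P$ with $c>0$, we say that $x$ {\em induces} $P$ and put $w_P(x)=c$. Otherwise we put $w_P(x)=0$. Every place is induced by some point. We define $w_D$ for divisors $D$ by linearity, so that $w_{\dv u}(x)=\ord x(u)$.

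\begin{Def}
A divisor $D$ of $A$ is {\em Eisenstein} if, for almost all $\ell$, every point $x$ satisfies
\begin{equation}\label{eis}
\sum_{x'}w_D(x')=(\ell+1)\,w_D(x),
\end{equation}
where $x'$ runs over the $\ell$-neighbours of $x$.
\end{Def}

\begin{lem}\label{infty}
The divisor $\infty$ is Eisenstein. If $g_1=j$, then so is the polar divisor of $j$.
\end{lem}
\begin{proof}
The points inducing $\infty$ are exactly the $x_z$. Indeed, let $x$ induce $\infty$ and let $\pi\in A$ have order $1$. There is $z\in\Omega^+$ with $\pi(z)=x(\pi)$. The continuous maps $x$ and $x_z$ agree on the dense subfield $k(\pi)$, so they are equal.

We have $w_\infty(x_z)=\ord z$, so (\ref{eis}) holds at $x_z$ by Lemma \ref{neighbour} (i). At every other point both sides vanish, by parts (i) and (ii) of that lemma.

For the polar divisor $D$ of $j$ we have $w_D(x)=\max(0,-\ord x(j))$. By Lemma \ref{neighbour} (iii) the values $x'(j)$ are the roots of the monic polynomial $F^{(1)}_\ell(x(j),Y)$. If $\ord x(j)\ge0$, both sides of (\ref{eis}) vanish. Otherwise $x(j)=j(z)$ for some $z$, and (\ref{eis}) follows from (\ref{MEz}).
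\end{proof}

\begin{prop}\label{unit}
Let $D$ be an Eisenstein divisor of degree zero. Then $nD=\dv u$ for some $n\ge1$ and $u\in A^\times$. For any such $u$, the quotient $T_\ell u/u^{\ell+1}$ is constant for almost all $\ell$.
\end{prop}
\begin{proof}
The curve with function field $A$ and the divisor $D$ are defined over a finite field, so the class of $D$ has finite order. By Lemma \ref{neighbour} (iii) and (\ref{eis}) we have $\ord x(T_\ell u/u^{\ell+1})=0$ for every point $x$. Hence the quotient has no zeros or poles.
\end{proof}

\section{Algebraic dependence on the modular invariant}

From now on $f=q^{-1}+\sum_{n\ge1}a_nq^n\in k((q))$ is admissible. The $\ell$ series $f(\xi q^{1/\ell})$ are distinct and conjugate over $k((q))$. So either $F_\ell(f,Y)$ is irreducible over $k(f)$, or $f(q^\ell)\in k(f)$. In the second case $f(q^\ell)\in k[f]$, because $F_\ell$ is monic in $Y$. We first treat this case by means of a Hankel determinant.

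\begin{lem}\label{fiction}
If $f(q^\ell)\in k[f]$ for almost all $\ell$, then $f$ is a modular fiction.
\end{lem}
\begin{proof}
There is $K\ge1$ such that $f(q^n)\in k[f]$ for all $n$ prime to $K$. Put $a_{-1}=1$ and $a_0=0$. For $n\equiv1\pmod K$ the series
$$
H_n=f(q^n)f(q^{n+2K})-f(q^{n+K})^2=\sum_{r<s}a_ra_s\,q^{(r+s)n}(q^{rK}-q^{sK})^2
$$
is a polynomial in $f$, and $H_n=a_1(q^{-K}-q^K)^2+O(q^{n-2K})$. A nonzero polynomial in $f$ cannot have positive order. So $H_n$ is independent of $n$ for $n>2K$, and hence equals $a_1(q^{-K}-q^K)^2$. If there were a least $s\ge2$ with $a_s\ne0$, the remaining terms of the sum would have leading term $a_sq^{(s-1)n-2K}$. Therefore $f=q^{-1}+a_1q$.

Suppose $a_1\ne0$. Every polynomial in $f$ is invariant under $q\mapsto1/(a_1q)$. For $f(q^\ell)$ this means $a_1^{\ell-1}=1$. Taking $\ell\equiv-1$ modulo the order of $a_1$, we get $a_1=\pm1$.
\end{proof}

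For the rest of the article, up to Theorem \ref{main}, we assume that $f$ is not a modular fiction. By Lemma \ref{fiction} we can choose primes $\ell_1>\ell_2$ for which $F_{\ell_i}(f,Y)$ is irreducible. In this section we take
$$
A=k\bigl(f(q),f(q^{\ell_1}),f(q^{\ell_2})\bigr).
$$

\begin{lem}\label{three}
The function $f$ has at least three poles in $A$, and each of them is an Eisenstein divisor.
\end{lem}
\begin{proof}
Each pole $P$ is induced by a point $x$ with $x(f)=f$. Then $x(f(q^{\ell_i}))$ is a root of $F_{\ell_i}(f,Y)$. After composing $x$ with $\tau\mapsto\tau+b$ for a suitable integer $b$, we may assume that
$$
x\bigl(f(q^{\ell_i})\bigr)=f\bigl(q^{\ell_i^{\varepsilon_i}}\bigr),\qquad\varepsilon_i=\pm1\quad(i=1,2).
$$
The signs determine $P$. Let $d$ be the product of the $\ell_i$ with $\varepsilon_i=-1$. Following $x$ by $q\mapsto q^d$, we obtain an isomorphism of $A$ onto the field of \S3 with $h_i=f$ and exponents $d$, $d\ell_1^{\varepsilon_1}$, $d\ell_2^{\varepsilon_2}$. It matches the generators and carries $P$ to $\infty$. So $P$ is Eisenstein by Lemma \ref{infty}, and $f$ has a pole of order $d$ at $P$.

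The signs $(+,+)$ occur, and by irreducibility each $\varepsilon_i$ takes the value $-1$ at some pole. If there were only two poles, their signs would be $(+,+)$ and $(-,-)$, so that $[A:k(f)]=1+\ell_1\ell_2$. This degree must be divisible by $\ell_1+1$. But it is congruent to $1-\ell_2$ modulo $\ell_1+1$, and $\ell_2<\ell_1$.
\end{proof}

Let $P_1,P_2$ be two poles of $f$ other than $\infty$. Choose $u\in A$ with $\dv u=n(P_1-P_2)$ and $n\ge1$ minimal. Then $u$ is not a $p$-th power in $A$, nor in $k((q))$ by (S). As $\ord u=0$, we have
$$
G=\theta u/u=\sum_{n\ge1}g(n)q^n\ne0 .
$$
Let $K$ be the product of the finitely many primes $\ell$ excluded in Proposition \ref{unit}. For $\ell\nmid K$, logarithmic differentiation of $T_\ell u/u^{\ell+1}$ gives
$$
g(\ell n)+\ell\,g(n/\ell)=(\ell+1)\,g(n).
$$
Writing $u$ as a constant times $\prod_i(1-c_iq^i)$, we also find that $g(pn)=g(n)^p$. It follows that there is an integer $m$, composed of primes dividing $K$, such that $g(m)\ne0$, and that $g(mn)=\sigma_1(n)g(m)$ for $(n,pK)=1$.

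Put $y=\sum_{(n,K)=1}g(mn)q^{mn}$. Then
$$
y-y^p=g(m)\sum_{(n,pK)=1}\sigma_1(n)q^{mn}.
$$
The right side is a linear combination of series obtained from the one in Lemma \ref{known} (ii) by substitutions $q\mapsto\zeta q^m$. Hence $y\in M$. On the other hand, $y$ is the part of $G$ supported on certain residue classes modulo $t=mK$, and $p\nmid t$. So there are $c_\zeta\in k$ with
\begin{equation}\label{twist}
y(q)=\sum_{\zeta^t=1}c_\zeta\,G(\zeta q).
\end{equation}
The series $f(\zeta q)$ are not yet known to be algebraically dependent on $f$. We get around this by averaging over a Sylow subgroup.

\begin{prop}\label{algebraic}
The series $f$ is algebraic over $k(j)$.
\end{prop}
\begin{proof}
Suppose that $f\notin M$. Then $f(\zeta q)\notin M$ for every $t$-th root of unity $\zeta$. Put $A_\zeta=x_{\zeta q}(A)$, and let $L$ be the field generated over $M$ by all the $A_\zeta$ and $G(\zeta q)$. It is finitely generated over $M$. So the algebraic closure of $MA_\zeta$ in $L$ has some finite degree $n_\zeta$ over $MA_\zeta$. Choose a large prime $\ell\equiv1\pmod t$ such that Lemma \ref{neighbour} applies, $\ell\ge t+2$, and $\ell>n_\zeta$ for all $\zeta$.

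By Lemma \ref{neighbour} (iii) and (S), the element $u_1=u(q^{1/\ell})$ is separable of degree at most $\ell+1$ over $A$. The derivation $G^{-1}\theta$ sends $u$ to $u$, so it preserves the separable extension $A(u_1)$ of $k(u)$. Therefore
$$
\varphi=G(q^{1/\ell})/G(q)=\ell\,G^{-1}\theta u_1/u_1
$$
lies in $A(u_1)$. Its minimal polynomial $Q$ over $A$ is separable of degree at most $\ell+1$. Among the roots of $Q$ are the $\ell$ series $G(\xi q^{1/\ell})/G(q)$. They are distinct, because $g(m)\ne0$ and $\ell\nmid m$, and $\tau\mapsto\tau+1$ permutes them cyclically. So $\ell$ divides the order of the Galois group of $Q$.

Now substitute $\zeta q^{1/\ell}$ for $q^{1/\ell}$. We obtain a polynomial $Q_\zeta\in A_\zeta[Y]$ with the same Galois group, whose roots include
$$
\varphi_{\zeta,\xi}=G(\zeta\xi q^{1/\ell})/G(\zeta q)\qquad(\xi^\ell=1).
$$
The splitting field of $Q_\zeta$ is algebraically independent of $M$ over the algebraically closed field $k$, so the two fields are linearly disjoint. Hence the Galois group of $Q_\zeta$ is unchanged over $MA_\zeta$. Over $L$ it is replaced by a subgroup of index at most $n_\zeta$, whose order is still divisible by $\ell$.

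Let $S$ be a Sylow $\ell$-subgroup of the Galois group over $L$ of the splitting field of all the $Q_\zeta$. It acts nontrivially on the at most $\ell+1$ roots of each $Q_\zeta$. So it has one orbit $O_\zeta$ of size $\ell$ there, and at most one fixed point. Thus for at least $\ell-t\ge2$ values of $\xi$ we have $\varphi_{\zeta,\xi}\in O_\zeta$ for every $\zeta$.

By (\ref{twist}),
$$
y(\xi q^{1/\ell})=\sum_\zeta c_\zeta\,G(\zeta q)\,\varphi_{\zeta,\xi}.
$$
The left side lies in $M$ and is therefore fixed by $S$. The order of $S$ is prime to $p$, so we may average over $S$. For the values of $\xi$ just described we get
$$
y(\xi q^{1/\ell})=\frac1\ell\sum_\zeta c_\zeta\,G(\zeta q)\sum_{\psi\in O_\zeta}\psi .
$$
The right side does not depend on $\xi$. But the coefficient of $q^{m/\ell}$ on the left is $g(m)\xi^m$, which determines $\xi$. This is a contradiction.
\end{proof}

\section{Infinite products and modular curves}

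Let $\F^{\rm sep}\subset\Omega$ be the separable closure of $\F$, which is also that of $k(j)$, and let $H=\Gal(\F^{\rm sep}/\F)$. We call a nonzero $g\in\F^{\rm sep}$ {\em radical} if $\sigma g/g\in k^\times$ for all $\sigma\in H$. For $b\in\Z_{(p)}$ we put
$$
\partial_b\,g=g(\tau+b)/g(\tau).
$$
Recall that $1+qk[[q]]$ is a $\Z_p$-module under exponentiation. The first lemma is a variant of the theorem of Mend\`es France and van der Poorten \cite{MF-vdP} on algebraic $p$-adic powers.

\begin{lem}\label{powers}
Let $w=v_1^{\beta_1}\cdots v_r^{\beta_r}$ with $v_i\in\F\cap(1+qk[[q]])$ and $\beta_i\in\Z_p$. If $w\in M$, then $w$ is radical.
\end{lem}
\begin{proof}
For each $n$ we can write $w=w_0w_1^{p^n}$ with $w_0\in\F$ and $w_1\in k((q))$. Then $w_1\in M$, so $w_1\in\F^{\rm sep}$ by (S). Hence for $\sigma\in H$ the element $\sigma w/w$ is a $p^n$-th power in $\F^{\rm sep}$, and therefore in the function field $k(j,\sigma w/w)$. As this holds for all $n$, it is constant.
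\end{proof}

\begin{lem}\label{descent}
Let $g\in\F^{\rm sep}$ be nonzero. Suppose that for some $\ell$ the elements $\partial_b\,g$ with $b\in\Z[1/\ell]$ are all radical. Then $g$ is radical.
\end{lem}
\begin{proof}
Let $W\subset\Omega^\times/k^\times$ be the finite set of classes of the elements $\sigma g/g$. The translation $t_b:\tau\mapsto\tau+b$ preserves $\F$, so it normalizes $H$. With $\sigma'=t_b\sigma t_b^{-1}$ we have
$$
t_b\Bigl(\frac{\sigma g}g\Bigr)=\frac{\sigma'g}g\cdot\frac{\sigma'(\partial_b\,g)}{\partial_b\,g}.
$$
So $\Z[1/\ell]$ acts on $W$, and a subgroup $n\Z[1/\ell]$ with $n\ge1$ acts trivially.

If $r$ and $r'$ are exponents occurring in $\sigma g/g$, it follows that $e((r-r')b)=1$ for all $b\in n\Z[1/\ell]$. This forces $r=r'$. Thus $\sigma g/g$ is a monomial lying in $M$, and by Lemma \ref{known} (i) it is constant.
\end{proof}

\begin{prop}\label{modular}
The series $f$ belongs to $\F$.
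\end{prop}
\begin{proof}
By Lemma \ref{fg} the coefficients of $f$ lie in a finite field. Let $f_1,\dots,f_r$ be the conjugates of $f$ under the action of $\Gal(k/\Fp)$ on the coefficients. They are admissible, and they are algebraic over $k(j)$ by Proposition \ref{algebraic}. So \S3 applies to
$$
A=k(j,f_1,\dots,f_r).
$$
We may assume that $\delta=[A:k(j)]>1$. Let $D$ be $\delta\cdot\infty$ minus the polar divisor of $j$. It has degree zero and is Eisenstein by Lemma \ref{infty}. Take $u$ as in Proposition \ref{unit}, with leading coefficient $1$. Then $\infty$ is the only zero of $u$.

The group $\Gal(k/\Fp)$ preserves $A$ and $D$, so $u\in\Fp((q))$. Hence there is a unique expansion
$$
u=q^a\prod_{p\nmid n}(1-q^n)^{c(n)},\qquad c(n)\in\Z_p .
$$
We have
$$
T_\ell(1-q^n)=\begin{cases}(1-q^{\ell n})(1-q^n),&\ell\nmid n,\\ (1-q^{\ell n})(1-q^{n/\ell})^\ell,&\ell\mid n.\end{cases}
$$
For almost all $\ell$, comparison of the exponents of $T_\ell u$ and $u^{\ell+1}$ therefore gives
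$$
(\ell+1)c(n)=\ell\,c(\ell n)+\begin{cases}c(n),&\ell\nmid n,\\ c(n/\ell),&\ell\mid n.\end{cases}
$$
By induction on the power of $\ell$ in $n$ we get $c(\ell n)=c(n)$ for all $n$.

Let $\ell_1,\dots,\ell_s$, with $s\ge1$, be primes different from $p$ which include all the exceptional $\ell$. By M\"obius inversion, $c(n)=\sum_{m\mid n}\beta(m)$, where $\beta(m)\in\Z_p$ vanishes unless $m$ is composed of the $\ell_i$. Since $\prod_{p\nmid n}(1-q^n)^{24}=(\Delta/q)^{1-p}$, we obtain
\begin{equation}\label{product}
u^{24}=q^{24a}\prod_m\bigl(q^{-m}\Delta(q^m)\bigr)^{(1-p)\beta(m)}.
\end{equation}

Let $b_i\in\Z[1/\ell_i]$, and apply $\partial_{b_1}\cdots\partial_{b_s}$ to (\ref{product}). The power of $q$ becomes a constant. The $m$-th factor becomes $1$ as soon as $mb_i\in\Z$ for some $i$, so only finitely many factors survive. By (M1) the quotients $\Delta(m\tau+mb_i)/\Delta(m\tau)$ and their translates lie in $\F$. Since $\partial_{b_1}\cdots\partial_{b_s}u^{24}\in M$, Lemma \ref{powers} shows that it is radical, for every choice of the $b_i$. Applying Lemma \ref{descent} $s$ times, we conclude that $u^{24}$ is radical.

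By (S) we have $A\subset\F^{\rm sep}$. Let $\sigma\in H$. Then $\ord\sigma u=\ord u>0$, so the point $\sigma|_A$ induces $\infty$ and equals $x_z$ for some $z$. As $j(z)=\sigma j=j(q)$, we have $z=q$. Thus $\sigma f=f$ for all $\sigma\in H$.
\end{proof}

\section{Lifting to Hauptmoduln}

Choose $N\ge3$ prime to $p$ with $f\in\F_N$, and put
$$
\Gamma=\{\gamma\in\G\mid f\circ\gamma=f\}.
$$
This group contains the scalars, $\Gamma(N)$ and $\sm1101$. The leading term of $f$ shows that its upper triangular elements act as integral translations. For $\ell\nmid N$ let $R_\ell$ consist of $\delta_\ell=\sm\ell001$ and the matrices $\sm1{Nb}0\ell$ with $0\le b<\ell$. For $\ell\mid N$ we omit the factor $N$. The roots of $F_\ell(f,Y)$ are then the $f\circ\alpha$ with $\alpha\in R_\ell$.

\begin{lem}\label{poles}
{\em(i)} Every pole of $f$ in $\F_N$ is a cusp.
\par\noindent{\em(ii)} For $\gamma\in\G$ we have $\ord(f\circ\gamma)<0$ if and only if $\gamma\infty\in\Gamma\infty$.
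\par\noindent{\em(iii)} Modulo scalars, $\Gamma(N)$ has finite index in $\Gamma$, and the field of invariants $\F^\Gamma$ is $k(f)$.
\end{lem}
\begin{proof}
(i) By (M2) the places of $\F$ at which $j$ is finite are discrete, and their normalized valuations restrict to normalized valuations of $\F_N$. By (M1) they are permuted by $\G$. Choose such a valuation $v$ with $v(f)$ minimal, and suppose that $v(f)<0$. The sum of the $f\circ\alpha$ over $R_\ell$ is a polynomial of degree $\ell$ in $f$. So $v(f\circ\alpha)\le\ell v(f)<v(f)$ for some $\alpha$, which contradicts minimality.

(ii) If $\gamma\infty\in\Gamma\infty$, then $f\circ\gamma=f\circ\beta$ with $\beta$ upper triangular, and this has negative order.

For the converse we may assume that $\gamma\in SL_2(\Z)$. Write $f\circ\gamma=f(z)$ with $z\in\Omega^+$, and take a large prime $\ell\equiv1\pmod N$. The integral matrix $\gamma\delta_\ell\gamma^{-1}$ has determinant $\ell$ and is congruent to $1$ modulo $N$, so it lies in $\Gamma(N)\alpha$ for some $\alpha\in R_\ell$. Hence $(f\circ\gamma)(\ell\tau)=f\circ\alpha\gamma$ is a root of $F_\ell(f(z),Y)$. Comparing orders in (\ref{MEz}), we find that
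$$
z(\ell\tau)=z(\tau)^\ell .
$$
Write $z=cq^r(1+h)$ with $\ord h>0$. Then $h(\ell\tau)=(1+h)^\ell-1$. If $h\ne0$, the two sides have orders $\ell\ord h$ and $\ord h$. So $h=0$ and $f\circ\gamma=f(cq^r)$.

Here $Nr$ is an integer. It is prime to $p$, since otherwise $f\circ\gamma$, and hence $f$, would be a $p$-th power in $\F_N$ by (S). Thus $f\circ\gamma=f\circ\beta$ for an upper triangular $\beta\in\G$. Then $\gamma\beta^{-1}\in\Gamma$, so $\gamma\infty\in\Gamma\infty$.

(iii) An element of $\G$ which fixes $j$ lies in $SL_2(\Z)$ up to a scalar, because its upper triangular factor fixes $j$. By (M2), an element which fixes $\F_N$ pointwise then lies in $\Gamma(N)$ up to a scalar. So distinct cosets of $\Gamma(N)$ in $\Gamma$, taken modulo scalars, give distinct $k(f)$-embeddings of $\F_N$. Their number is therefore finite.

We have $k(f)\subset\F^\Gamma\subset\F_N\cap k((q))$. By (i) and (ii) the only pole of $f$ in $\F^\Gamma$ is the place $\ord$, and this pole is simple. Hence $\F^\Gamma=k(f)$.
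\end{proof}

By Lemma \ref{poles} (iii) the group $\Gamma$ acts discretely on $\h$. Let $X(\Gamma)$ be the compactified quotient. It is defined over $\overline\Q$.

\begin{prop}\label{lift}
The curve $X(\Gamma)$ has genus zero. Its Hauptmodul $\tilde f=q^{-1}+O(q)$ has coefficients in $\mathcal O$ and reduces to $f$. Moreover $\tilde f$ satisfies a modular equation of order $\ell$ whenever $f$ does.
\end{prop}
\begin{proof}
Let $Z$ be the sum of the Hecke correspondences on $X(N)$ given by the finitely many double cosets of $\Gamma(N)$ in $\Gamma$ modulo scalars. In characteristic zero $Z=\pi^*\pi_*$, where $\pi:X(N)\to X(\Gamma)$ is the projection. On the special fibre, Lemma \ref{poles} (iii) gives $Z=f^*f_*$, where $f$ is regarded as a map to $\mathbb P^1$. So $Z$ acts as zero on the Jacobian of the special fibre. Reduction is injective on endomorphisms of an abelian scheme, so by (M3) we have $\pi^*\pi_*=0$ on the Jacobian of $X(N)$. Since $\pi_*$ is surjective and $\pi^*$ has finite kernel, $X(\Gamma)$ has genus zero.

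The function $\tilde f$ has level $N$, is holomorphic on $\h$ and has algebraic coefficients. So its coefficients lie in a number field and have bounded denominators. Choose $\lambda\in\mathcal O$ such that $\lambda\tilde f$ has coefficients in $\mathcal O$ and nonzero reduction $f'$. By (M1) we have $f'\in\F^\Gamma=k(f)$, and $f'$ has poles at most at the cusps in $\Gamma\infty$. So $f'$ is a polynomial in $f$. As $f'=\bar\lambda q^{-1}+O(q)$, we get $f'=\bar\lambda f$. Hence $\lambda$ is a unit and $\tilde f$ reduces to $f$.

Suppose that $f$ satisfies a modular equation of order $\ell$. The group $\Gamma$ permutes the distinct roots $f\circ\alpha$, so it permutes the cosets $\Gamma\alpha$ with $\alpha\in R_\ell$. Thus the coefficients of $\prod_\alpha(Y-\tilde f\circ\alpha)$ are $\Gamma$-invariant, and they are holomorphic on $\h$. Let $\gamma\in SL_2(\Z)$ with $\gamma\infty\notin\Gamma\infty$. Then $\ord(f\circ\gamma)\ge0$, so the roots $f\circ\alpha\gamma$ of $F_\ell(f\circ\gamma,Y)$ also have order $\ge0$. By Lemma \ref{poles} (ii) we have $\alpha\gamma\infty\notin\Gamma\infty$, so $\tilde f\circ\alpha$ is finite at $\gamma\infty$. The coefficients are therefore polynomials in $\tilde f$.
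\end{proof}

\begin{lem}\label{rational}
The group $\Gamma$ contains $\Gamma_0(N)$, and $\tilde f$ has rational coefficients.
\end{lem}
\begin{proof}
Let $\ell$ be large, and let $\tilde F_\ell$ be the modular polynomial of $\tilde f$. Choose $\gamma=\sm abcd\in\Gamma(N)$ with $\ell\mid a$. Then
$$
\sm100\ell\gamma=\rho\,\delta_\ell,\qquad\rho=\sm{a/\ell}bc{\ell d}\equiv\sm{\ell^{-1}}00\ell\pmod N .
$$
So $(\tilde f\circ\rho)(\ell\tau)$ is a root of $\tilde F_\ell(\tilde f,Y)$. Its exponents lie in $\frac\ell N\Z$, so it is $\tilde f(\ell\tau)$. Reducing, we see that $\rho\in\Gamma$. By Dirichlet's theorem these elements, together with $\Gamma(N)$ and $\sm1101$, generate $\Gamma_0(N)$.

Let $s\in\Gal(\overline\Q/\Q)$ act on Fourier coefficients, and suppose that it raises $N$-th roots of unity to the power $\nu$. For $\gamma=\sm abcd\in SL_2(\Z)$ we have (\cite{Shimura} \S6.2)
$$
(\tilde f\circ\gamma)^s=\tilde f^s\circ\gamma',\qquad\text{where}\quad\gamma'\in SL_2(\Z),\quad\gamma'\equiv\sm a{\nu b}{\nu^{-1}c}d\pmod N .
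$$
So the poles of $\tilde f^s$ on $X(N)$ are the cusps $\gamma'\infty$ with $\gamma\infty\in\Gamma\infty$. For such a $\gamma$ we have $\tilde f\circ\gamma=\tilde f(\zeta q^r)$ with $\zeta$ a root of unity.

Choose a large prime $\ell\equiv\nu\pmod N$ with $\zeta^s=\zeta^\ell$, and change $\gamma$ modulo $\Gamma(N)$ so that $\ell\mid c$. Then we can take $\gamma'=\delta_\ell\gamma\delta_\ell^{-1}$. The function $(\tilde f\circ\gamma')(\ell\tau)=\tilde f\circ\delta_\ell\gamma$ is a root of $\tilde F_\ell(\tilde f(\zeta q^r),Y)$ with exponents in $\frac\ell N\Z$. Hence
$$
\tilde f\circ\gamma'=\tilde f(\zeta^\ell q^r),\qquad\text{while}\qquad\tilde f^s\circ\gamma'=\tilde f^s(\zeta^\ell q^r).
$$
So $\tilde f$ and $\tilde f^s$ have the same principal part at every pole of $\tilde f^s$. They have equally many poles, so their difference is constant. The expansion at $\infty$ shows that it is zero.
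\end{proof}

We can now classify the solutions over an arbitrary field of characteristic $p$.

\begin{thm}\label{main}
Let $f=q^{-1}+\sum_{n\ge1}a_nq^n$ be a series over a field of characteristic $p>0$ which satisfies a modular equation of order $\ell$ for all but finitely many primes $\ell$. Then $f\in\Fp((q))$, and one of the following holds.
\par\noindent{\em(i)} $f$ is $q^{-1}$ or $q^{-1}\pm q$.
\par\noindent{\em(ii)} $f$ is the reduction of the Hauptmodul $\tilde f\in\Z_{(p)}((q))$ of a genus zero group of moonshine type which contains $\Gamma_0(N)$ for some $N$ prime to $p$. For each prime $\ell\ne p$, the series $\tilde f$ satisfies a modular equation of order $\ell$ if $f$ does.
\end{thm}
\begin{proof}
If the coefficients lie in $k$, the theorem follows from Propositions \ref{modular} and \ref{lift} and Lemma \ref{rational}.

In general, $R=\Fp[a_1,a_2,\dots]$ is a finitely generated domain which contains the coefficients of all the $F_\ell$, by Lemma \ref{fg}. Every homomorphism $R\to k$ therefore sends $f$ to an admissible series, and by the first case it sends each $a_n$ into $\Fp$. So $a_n^p-a_n$ lies in every maximal ideal of $R$ and is zero. Thus $f\in\Fp((q))$, and the first case applies.
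\end{proof}

Combining this with the results of \cite{Cummins} and \cite{C-G} on rational Hauptmoduln quoted in \S1, we obtain the following.

\begin{cor}\label{list}
Over any field of characteristic $p$, the series $q^{-1}+O(q)$ which satisfy modular equations for almost all primes are exactly the modular fictions and the reductions of the $616$ Hauptmoduln with rational coefficients. In particular there are at most $619$ of them.
\end{cor}

\begin{Exm}
Let $h=(\eta(\tau)/\eta(2\tau))^{24}$, and let $f$ be the reduction modulo $p$ of
$$
h+24+2^{12}h^{-1}=q^{-1}+4372q+96256q^2+\cdots,
$$
the Hauptmodul for the normalizer of $\Gamma_0(2)$.

If $p$ is odd, the field $A=k(j,f)$ in Proposition \ref{modular} is $k(h)$, and $j=(h+256)^3/h^2$. Thus $\delta=3$, and we can take $u=h^{-2}=q^2\prod_{n\ge1}(1+q^n)^{48}$. The construction of this section returns the Hauptmodul with which we began.

If $p=2$, Theorem \ref{main} requires a lift of odd level. Indeed, $h$ reduces to $1/\Delta=j$, so $f$ is also the reduction of the Hauptmodul for $SL_2(\Z)$.
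\end{Exm}

\end{document}
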